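\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sing}{\mathrm{sing}}
\begin{document}

\title[Quasicrystals and a question of Julien]{Quasicrystals of low complexity\\ and a question of Julien}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For tilings of the line, and for canonical cut and project tilings of $\R^d$, patch complexity of order $r^d$ forces the rational cohomology of the tiling space to be finite dimensional. Julien asked whether the same is true of every aperiodic repetitive tiling. We show that the answer is no in every dimension $d\ge2$. The counterexamples are regular cut and project sets, constructed from a badly approximable number, and their cohomology is infinite dimensional in all degrees from $1$ to $d$. Their repetitivity functions can be made arbitrarily close to linear. In the positive direction, we prove that the answer is yes for all repulsive sets, a class which contains the aperiodic linearly repetitive ones.
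\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statements of results}

Let $Y\subseteq\R^d$ be a Delone set. The {\bf $r$-patch} of $Y$ at $y\in Y$ is
\[P(y,r)=(Y-y)\cap B(0,r),\]
and the {\bf complexity} $p(r)$ is the number of distinct $r$-patches. We always assume that $p(r)$ is finite. The {\bf repetitivity function} $R(r)$ is the infimum of the radii $R$ for which every ball of radius $R$ contains an occurrence of every $r$-patch. The set $Y$ is {\bf repetitive} if $R(r)$ is finite for all $r$, and {\bf linearly repetitive (LR)} if $R(r)\ll r$ for $r\ge1$. It is {\bf aperiodic} if $Y+x=Y$ only for $x=0$. The {\bf hull} $\Omega_Y$, or tiling space, is the closure of the set of translates of $Y$ in the usual local topology (see \cite{Sadu}).

Complexity measures the order in $Y$ combinatorially, while the \v{C}ech cohomology $\check H^*(\Omega_Y;\Q)$ measures it topologically. Julien found two settings in which the first controls the second. If $d=1$ and $p(r)\ll r$ then the cohomology is finite dimensional \cite[Proposition 6.7]{Juli}. For canonical cut and project tilings in any dimension, it is finite dimensional if and only if $p(r)\ll r^d$ \cite[Theorem 5.1]{Juli} (see \cite{KoivWalt} for the hypotheses needed for other polytopal windows). At the 2015 Oberwolfach meeting on mathematical quasicrystals he posed the following problem \cite[Problem 2.5.1]{List}.

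\begin{problem}[Julien]\label{prob.Julien}
If an aperiodic repetitive tiling of $\R^d$ has $p(r)\ll r^d$, must the rational cohomology of its hull be finite dimensional?
\end{problem}

We know of no previous answer for any $d\ge2$. Our first result settles the problem in all of these dimensions, by an explicit example. For $Y\subseteq\Z^d$, we call the sets
\[(Y-x)\cap\{0,\ldots,n-1\}^d,\qquad x\in\Z^d,\]
the {\bf $n$-blocks} of $Y$, and we write $b(n)$ for their number. Clearly $p(r)\le b(2\lfloor r\rfloor+1)$. For $j\in\Z^{d-1}$ let $v(j)$ be the largest $k$ for which $2^k$ divides every coordinate of $j$, with $v(0)=\infty$ and $16^{-\infty}=0$.

\begin{theorem}\label{thm.Explicit}
Suppose that $d\ge2$ and that $\alpha$ is badly approximable. Then
\[Y=\left\{(i,j)\in\Z\times\Z^{d-1}:\{i\alpha+1/3\}>16^{-v(j)-1}\right\}\]
is an aperiodic, repetitive, regular cut and project set with
\[b(n)\le(3+o(1))n^d,\]
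and $\check H^q(\Omega_Y;\Q)$ is infinite dimensional for every $1\le q\le d$.
\end{theorem}

To obtain a tiling, colour the unit cubes centred at the points of $\Z^d$ according to whether or not their centres belong to $Y$. This tiling has the same hull as $Y$. In the plane there is little room to lower the complexity, since Kari and Szabados \cite{KariSzab} proved that every aperiodic subset of $\Z^2$ has $b(n)>n^2$ for all large $n$.

One might hope to recover a positive answer by asking for more order. Lagarias and Pleasants \cite{LagaPlea} proposed the aperiodic LR sets as models of `perfectly ordered' quasicrystals. Our next result shows that counterexamples persist arbitrarily near to this class.

\begin{theorem}\label{thm.NearLR}
Suppose that $d\ge2$ and that $f:(0,\infty)\to[1,\infty)$ is non-decreasing and unbounded. Then there is an aperiodic regular cut and project set $Y\subseteq\Z^d$ with
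\[b(n)\le(3+o(1))n^d\quad\text{and}\quad R(r)\ll rf(r),\]
for which $\check H^q(\Omega_Y;\Q)$ is infinite dimensional for every $1\le q\le d$.
\end{theorem}

These examples contain large patches with comparatively short periods, and this feature cannot be avoided. A Delone set is {\bf repulsive} if there is a constant $\rho>0$ such that, for all $r\ge1$, distinct points with the same $r$-patch are at least $\rho r$ apart.

\begin{theorem}\label{thm.Repulsive}
If $Y\subseteq\R^d$ is a repulsive Delone set with
\[\liminf_{r\to\infty}p(r)/r^d<\infty,\]
then $\check H^*(\Omega_Y;\Q)$ is finite dimensional.
\end{theorem}

This applies to all aperiodic LR sets, for which a closely related finiteness property is given by the tower systems of Aliste-Prieto and Coronel \cite{AlisCoro}. Together, the last two theorems determine exactly how much repetitivity must be added to the hypotheses of Problem \ref{prob.Julien}.

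\begin{corollary}\label{cor.Threshold}
For $d\ge2$ and non-decreasing $f:(0,\infty)\to[1,\infty)$, the following are equivalent:
\begin{itemize}
\item[(C1)] Every aperiodic Delone set in $\R^d$ with $p(r)\ll r^d$ and $R(r)\ll rf(r)$ has finite dimensional rational cohomology.
\item[(C2)] The function $f$ is bounded.
\end{itemize}
\end{corollary}

Finally, when $d\ge3$ it is known that aperiodic configurations can have complexity of lower order than $r^d$ (see Cassaigne \cite{Cassa}). Even a much stronger bound of this kind does not give finite dimensional cohomology.

\begin{theorem}\label{thm.Quadratic}
Suppose that $d\ge3$ and that $f$ is as in Theorem \ref{thm.NearLR}. Then there is an aperiodic, repetitive, regular cut and project set $Y\subseteq\Z^d$ with $p(r)\ll r^2f(r)$, for which $\check H^q(\Omega_Y;\Q)$ is infinite dimensional for every $1\le q\le d$.
\end{theorem}

Our treatment of patches follows the method which Haynes, Koivusalo, and Walton \cite{HKW} used to relate repetitivity to the Littlewood conjecture, and which builds on \cite{BertVuil,Juli}. Patches are identified with the components into which a set of singular points cuts the internal space. A homogeneous Diophantine inequality keeps the singular points apart, and a transference principle then shows that short orbits visit every component.

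The new ingredient is the window. It has infinitely many steps, narrowing to a cusp in a $2$-adic direction, and infinitely many of the steps contribute independent cohomology classes. The Diophantine inequality ensures that at most one slice of a block can come from near the tip of the cusp, and that the rest of the block is then almost completely determined. This is what keeps the complexity low.

Section \ref{sec.Prelim} describes the windows and their patches, and Section \ref{sec.Cohom} produces the cohomology classes. The results above are proved in Sections \ref{sec.Explicit}--\ref{sec.Quadratic}. In Section \ref{sec.Open} we look at patches of other shapes, and we state two open problems.

\subsection{Notation}
We write $|x|$ for the sup-norm on $\R^d$ and $B(x,r)$ for its closed balls. The circle $\T=\R/\Z$ is identified with $[0,1)$. The fractional part of a real number $x$ is $\{x\}$, and its distance to $\Z$ is $\|x\|$. The ring of $2$-adic integers is $\Z_2$, and we put $d'=d-1$ and $Z=\Z_2^{d'}$. Constants implied by $\ll$ and $\gg$ may depend on $d$, $\alpha$ and $Y$, but not on the scales $n$ and $r$.

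\section{Preliminary results}\label{sec.Prelim}

\subsection{Cut and project sets}
Let $H$ be a compact Abelian group, and let $x\mapsto x^*$ be a homomorphism from $\Z^d$ to $H$ with dense image. Its graph is a lattice in $\R^d\times H$. A {\bf window} $W\subseteq H$ and a point $s\in H$ define the {\bf cut and project set}
\[Y_s=\{x\in\Z^d:s+x^*\in W\}.\]
We call $Y_s$ {\bf regular} if $W$ has non-empty interior, $\partial W$ has Haar measure zero, and no point $s+x^*$ lies on $\partial W$. Regular cut and project sets have uniform patch frequencies and pure point diffraction \cite{Schl}, although we will not need this. The use of $p$-adic internal spaces goes back to \cite{BMS}.

Fix $d\ge2$ and a badly approximable number $\alpha$. We take
\[H=\T\times Z\quad\text{and}\quad(i,j)^*=(i\alpha,j)\quad\text{for }(i,j)\in\Z\times\Z^{d'}.\]
Our windows are built from numbers $t_k$ and subgroups $G_k\leqslant Z$, for $k\ge0$, with the following properties.
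\begin{itemize}
\item[(W1)] We have $1>t_0>t_1>\cdots$ and $t_k\to0$. No $t_k$ belongs to the subgroup $\alpha\Z$ of $\T$, and each coset of $\alpha\Z$ contains only finitely many of the $t_k$.
\item[(W2)] We have $2^hZ\subseteq G_k$ if and only if $h\ge k$, and $\bigcap_kG_k=\{0\}$.
\end{itemize}
Except in Section \ref{sec.Quadratic}, our examples will have $G_k=2^kZ$. Put $t_{-1}=1$, and let
\[I_k=(t_k,t_{k-1}),\qquad T=\{0,t_0,t_1,\ldots\},\qquad W=\bigcup_{k\ge0}I_k\times G_k.\]
The points of $I_k$ are said to have {\bf level} $k$. Each $G_k$ is open and closed, so $W$ is open and its boundary lies in the null set $T\times Z$.

A point $\theta\in\T$ is {\bf regular} if $\theta+\alpha\Z$ does not meet $T$. For regular $\theta$ and any $z\in Z$, the set $Y(\theta,z)=Y_{(\theta,z)}$ is a regular cut and project set, which we call a {\bf cusp set}. Its $i$th {\bf slice} is
\begin{equation}\label{eqn.Slice}
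\{j\in\Z^{d'}:(i,j)\in Y(\theta,z)\}=\{j\in\Z^{d'}:j+z\in G_k\},
\end{equation}
where $k$ is the level of $\theta+i\alpha$. We also call $k$ the level of the slice. The slice is a coset of $G_k\cap\Z^{d'}$, so by (W2) it is invariant under $2^h\Z^{d'}$ if and only if $h\ge k$. Slices of level $0$ are all of $\Z^{d'}$ and occur with bounded gaps, so cusp sets are Delone sets.

\begin{lemma}\label{lem.Aperiodic}
Every cusp set is aperiodic.
\end{lemma}
\begin{proof}
A period must be an integer vector $(i,j)$. Since a slice determines its level, all of the points $\theta+ui\alpha$, $u\in\Z$, have the same level. If $i\ne0$ then these points are dense in $\T$, which is impossible. Hence $i=0$, and $j$ is a period of every slice. All levels occur, so $j\in\bigcap_kG_k=\{0\}$.
\end{proof}

\subsection{Diophantine approximation and transference}
Since $\alpha$ is badly approximable, we can fix $0<c<1$ so that
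\begin{equation}\label{eqn.Bad}
\|u\alpha\|\ge c/|u|\quad\text{for all non-zero }u\in\Z.
\end{equation}
We will need a version of this which allows rational shifts.

\begin{lemma}\label{lem.Shift}
Suppose that $m,U\ge1$, that $m,a,u\in\Z$, and that $|u|\le U$. If $u\alpha+a/m\notin\Z$ then
\[\|u\alpha+a/m\|\ge\frac{c}{m^2U}.\]
\end{lemma}
\begin{proof}
If $u=0$ then the left hand side is at least $1/m$. Otherwise, we have $m\|u\alpha+a/m\|\ge\|mu\alpha\|\ge c/(mU)$.
\end{proof}

The inhomogeneous counterpart of \eqref{eqn.Bad} is the following classical transference theorem, which is \cite[Chapter V, Theorem VI]{Cass} in one dimension (see also \cite[Lemma 2.2]{HKW}).

\begin{lemma}\label{lem.Transfer}
There is a constant $C\ge1$ such that every open arc in $\T$ of length $\varepsilon$ contains a point $u\alpha$ with $u\in\Z$ and $|u|\le C/\varepsilon$.
\end{lemma}

\subsection{Patterns and regular points}
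For regular $\theta$ write
\[\B_n(\theta,z)=Y(\theta,z)\cap\{0,\ldots,n-1\}^d.\]
This block involves the slices with $0\le i<n$, which we call its slices. Since $Y_s-x=Y_{s+x^*}$, the $n$-block of $Y_s$ at $x$ is $\B_n(s+x^*)$. For $K\ge0$ define the set of {\bf singular points}
\[\sing(n,K)=\{t-i\alpha:t\in\{0,t_0,\ldots,t_K\},\ 0\le i<n\}\subseteq\T.\]
The next lemma plays the role of \cite[Lemma 2.3]{HKW}.

\begin{lemma}\label{lem.Components}
Suppose that all slices of $\B_n(\theta,z)$ have level at most $K$, and let $J$ be the component of $\T\setminus\sing(n,K)$ which contains $\theta$. Then $\B_n(\theta',z')=\B_n(\theta,z)$ for all regular $\theta'\in J$ and all $z'\in z+2^KZ$. Consequently, every cusp set is repetitive.
\end{lemma}
\begin{proof}
For $0\le i<n$ the arc $J+i\alpha$ avoids $0,t_0,\ldots,t_K$ and meets one of $I_0,\ldots,I_K$, so it is contained in that interval. The first claim now follows from \eqref{eqn.Slice} and (W2). Every block satisfies the hypothesis for some $K$. An orbit of a dense subgroup of a compact group visits each non-empty open set with bounded gaps, and this gives the second claim.
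\end{proof}

To deal with slices of high level, we say that a pair $(n,K)$ is {\bf separated} if $t_K\le c/(2n)$ and if
\begin{equation}\label{eqn.Sep}
\|t_k-u\alpha\|\ge t_K\quad\text{whenever}\quad t_k>\frac{c}{2n}\quad\text{and}\quad0<|u|<n.
\end{equation}

\begin{lemma}\label{lem.Tip}
If $(n,K)$ is separated and $0<|u|<n$, then the arc $(0,t_K)+u\alpha$ is contained in one of the intervals $I_0,\ldots,I_K$.
\end{lemma}
\begin{proof}
Suppose that the arc contains a point $t\in T$. Then $\|t-u\alpha\|<t_K\le c/(2n)$, while $\|u\alpha\|>c/n$. Therefore $t>c/(2n)$, contradicting \eqref{eqn.Sep}. It follows that the arc lies in a single interval $I_k$. Its length is $t_K$, whereas $I_k$ is shorter than $t_K$ if $k>K$.
\end{proof}

Thus, if the $i$th slice of an $n$-block has level greater than $K$, then all of its other slices have level at most $K$, and their levels are determined by $i$. This leads to our basic estimate for complexity.

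\begin{lemma}\label{lem.Count}
If $(n,K)$ is separated, then every cusp set with window $W$ satisfies
\begin{equation}\label{eqn.Count1}
b(n)\le2^{Kd'}\#\sing(n,K)+nD,
\end{equation}
where $D$ is the number of distinct pairs
\[\left(\{j\in\{0,\ldots,n-1\}^{d'}:j+z\in G_k\},\ z+2^KZ\right)\]
with $k>K$ and $z\in Z$. If $G_k=2^kZ$ for all $k$, then
\begin{equation}\label{eqn.Count2}
b(n)\le3n^d+2^{Kd'+1}\#\sing(n,K).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem.Components}, the first term in \eqref{eqn.Count1} bounds the number of blocks whose slices all have level at most $K$. In any other block some slice, say the $i$th, has level greater than $K$. By Lemma \ref{lem.Tip}, the block is then determined by $i$, by the part of the $i$th slice which lies in the block, and by the coset $z+2^KZ$. This proves \eqref{eqn.Count1}.

Now let $G_k=2^kZ$. At most $2^{Kd'}$ of the pairs have empty first entry. In all other pairs the first entry determines the second, since any of its points is congruent to $-z$ modulo $2^KZ$. A non-empty first entry is either a single point, or the trace of a coset of $2^k\Z^{d'}$ with $2^k<n$. The number of these is at most
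\begin{equation}\label{eqn.Traces}
n^{d'}+\sum_{2^k<n}2^{kd'}\le3n^{d'}.
\end{equation}
Therefore $D\le3n^{d'}+2^{Kd'}$, and \eqref{eqn.Count2} follows because $\#\sing(n,K)\ge n$.
\end{proof}

\subsection{Pattern equivariant forms}
A smooth differential form on $\R^d$ is {\bf pattern equivariant (PE)} with radius $r$ if its coefficients take the same values at $x$ and $x'$ whenever
\[(Y-x)\cap B(0,r)=(Y-x')\cap B(0,r).\]
The PE forms, of all radii, are a subcomplex of the de Rham complex. We will use the following theorem of Kellendonk and Putnam \cite{KellPutn} (see also \cite[Chapter 5]{Sadu}).

\begin{theorem}\label{thm.PE}
If $Y$ is a Delone set for which $p(r)$ is finite for all $r$, then the cohomology of the complex of PE forms is isomorphic to $\check H^*(\Omega_Y;\R)$.
\end{theorem}

Since $\Omega_Y$ is compact, $\check H^q(\Omega_Y;\R)\cong\check H^q(\Omega_Y;\Q)\otimes\R$. We may therefore work with real coefficients throughout.

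\section{Cohomology of cusp sets}\label{sec.Cohom}

The classes in this section are told apart by adding up the jumps of a step function along an orbit. This invariant is familiar from the theory of irrational rotations (see, for example, \cite{Oren}).

\begin{lemma}\label{lem.Infinite}
If $Y=Y(\theta,z)$ is a cusp set, then $\check H^q(\Omega_Y;\Q)$ is infinite dimensional for every $1\le q\le d$.
\end{lemma}
\begin{proof}
Let $g_k$ be the indicator function of the arc $(0,t_k)$, and let $\psi$ be a smooth function, supported in $(0,1)$, with integral $1$. Define
\[\eta_k=\Big(\sum_{i\in\Z}g_k(\theta+i\alpha)\psi(x_1-i)\Big)\,\dd x_1\wedge\cdots\wedge\dd x_q.\]
This form is closed, because its coefficient depends only on $x_1$.

To see that it is PE, note that $g_k(\theta+i\alpha)=0$ exactly when the $i$th slice has level at most $k$. This happens if and only if the slice contains a point $j$ together with the $d'$ points obtained by adding $2^k$ to one coordinate of $j$. When there is such a point, there is one in every cube of side $2^k$. Hence $g_k(\theta+i\alpha)$ can be read off from a bounded neighbourhood of any point $(i,j)$. Also, if $Y$ has the same sufficiently large neighbourhood at $x$ and at $x'$, then $x-x'\in\Z^d$. These two facts show that $\eta_k$ is PE.

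By (W1) there is an infinite set $\mathcal K$ of indices for which the cosets $t_k+\alpha\Z$ are distinct. We will show that the classes of the forms $\eta_k$, $k\in\mathcal K$, are linearly independent. Suppose that a finite sum $\sum_{k\in\mathcal K}a_k\eta_k$ is equal to $\dd\zeta$, with $\zeta$ PE, and put $g=\sum a_kg_k$.

For $x\in\Z^d$ and $1\le l\le q$, let $F_l(x)$ be the integral of $\zeta$ over the face of the cube $x+[0,1]^q\times\{0\}^{d-q}$ on which the $l$th coordinate is $x_l$. With $e_1,\ldots,e_d$ the standard basis, Stokes's theorem gives
\begin{equation}\label{eqn.Stokes}
g(\theta+x_1\alpha)=\sum_{l=1}^q(-1)^{l-1}\big(F_l(x+e_l)-F_l(x)\big).
\end{equation}
There is an integer $N$ such that each $F_l(x)$ depends only on $(Y-x)\cap B(0,N)$. Therefore the function $j\mapsto F_l(i,j)$ is determined by the levels of the slices $i-N,\ldots,i+N$. It is also invariant under $2^k\Z^{d'}$, where $k$ is the largest of these levels, so it has a mean value.

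Define a function $h$ on the orbit $\mathcal O=\theta+\alpha\Z$ by letting $h(\theta+i\alpha)$ be the mean value of $F_1(i,\cdot)$. On taking means in \eqref{eqn.Stokes}, the terms with $l\ge2$ vanish, and we obtain
\begin{equation}\label{eqn.Cobound}
g(\xi)=h(\xi+\alpha)-h(\xi)\quad\text{for all }\xi\in\mathcal O.
\end{equation}
By the previous paragraph, $h$ is constant on the part of $\mathcal O$ lying in any arc which avoids
\[\Sigma=\{t-i\alpha:t\in T,\ |i|\le N\}.\]
The accumulation points of $\Sigma$ all belong to $\alpha\Z$. Hence, at each $\xi\in\T\setminus\alpha\Z$, the function $h$ has limits from the right and from the left along the dense set $\mathcal O$. Their difference $\Delta h(\xi)$ is zero unless $\xi\in\Sigma$. Defining $\Delta g$ in the same way, we find from \eqref{eqn.Cobound} that
\[\Delta g(\xi)=\Delta h(\xi+\alpha)-\Delta h(\xi)\quad\text{for all }\xi\notin\alpha\Z.\]

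Fix $k\in\mathcal K$ and sum this identity over $\xi\in t_k+\alpha\Z$. By (W1), this coset is disjoint from $\alpha\Z$ and meets $\Sigma$ in a finite set, so the right hand side sums to zero. The only point of the coset at which $g$ can jump is $t_k$, so the left hand side sums to $-a_k$. Thus every $a_k$ is zero, and the lemma follows from Theorem \ref{thm.PE}.
\end{proof}

\section{Proof of Theorem \ref{thm.Explicit}}\label{sec.Explicit}

Take $t_k=16^{-k-1}$ and $G_k=2^kZ$. Distinct rational points of $\T$ lie in distinct cosets of $\alpha\Z$. It follows that (W1) holds and that $1/3$ is regular. A point $\xi\in\T\setminus T$ has level at most $v(j)$ if and only if $\xi>16^{-v(j)-1}$, so the set in the theorem is the cusp set $Y(1/3,0)$. In view of Lemmas \ref{lem.Aperiodic}, \ref{lem.Components} and \ref{lem.Infinite}, it remains to estimate $b(n)$.

Let $K$ be the least integer with
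\[t_K\le\frac{c^3}{4n^3}.\]
In particular $t_K\le c/(2n)$. If $t_k>c/(2n)$ then $t_k=1/m$ for an integer $m<2n/c$, and Lemma \ref{lem.Shift} gives
\[\|t_k-u\alpha\|\ge\frac{c}{m^2n}>\frac{c^3}{4n^3}\ge t_K\quad\text{for }0<|u|<n.\]
Thus $(n,K)$ is separated. By the minimality of $K$ we have $16^K\ll n^3$, so that $2^K\ll n^{3/4}$. Also $\#\sing(n,K)\le n(K+2)$. Now \eqref{eqn.Count2} shows, for $n\ge2$, that
\[b(n)\le3n^d+O\big(n^{1+3d'/4}\log n\big)=(3+o(1))n^d.\]
This completes the proof.

\section{Proof of Theorem \ref{thm.NearLR}}\label{sec.NearLR}

Here the steps of the cusp must shrink only slightly faster than $2^{-k}$, and they must move into new cosets of $\alpha\Z$ very slowly. Put $m_0=2$ and, for $k\ge1$, let
\[m_k=\begin{cases}2m_{k-1}&\text{if }(2m_{k-1})^{10}\le f(2^{k-4}),\\ m_{k-1}&\text{otherwise.}\end{cases}\]
Then $m_k$ divides $m_{k+1}$, and
\begin{equation}\label{eqn.m}
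m_k\to\infty,\qquad m_k^{10}\le2^{10}f(2^{k-4}).
\end{equation}
Let $\varepsilon_k=2^{-k}m_k^{-8}$. By Lemma \ref{lem.Transfer} there are integers $u_k$ with
\[|u_k|\le C/\varepsilon_k\quad\text{and}\quad t_k:=\{u_k\alpha+1/m_k\}\in(\varepsilon_k,2\varepsilon_k).\]
Since $2\varepsilon_{k+1}\le\varepsilon_k$, the numbers $t_k$ decrease to $0$. The coset of $t_k$ is that of $1/m_k$, so (W1) holds. Take $G_k=2^kZ$, and let $Y$ be any cusp set with this window. Lemmas \ref{lem.Aperiodic} and \ref{lem.Infinite} apply, and we are left to estimate $b(n)$ and $R(r)$. We will use repeatedly the fact that every point of $\sing(n,k)$ has the form
\begin{equation}\label{eqn.Form}
u\alpha+a/m_k,\qquad a,u\in\Z,\quad|u|\le C/\varepsilon_k+n.
\end{equation}

First we deal with complexity. Suppose that $n$ is large, let $K$ be the least integer with $2^Km_K^5\ge n$, and write $m=m_K$. Then $m\to\infty$ as $n\to\infty$, and
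\begin{equation}\label{eqn.K}
n\le2^Km^5<64n,\qquad\frac{1}{64nm^3}<\varepsilon_K\le\frac{1}{nm^3}.
\end{equation}
In particular $t_K<2/(nm^3)\le c/(2n)$. If $t_k>c/(2n)$ then $k<K$ and $\varepsilon_k>c/(4n)$, so $|u_k|\ll n$. For $|u|<n$ we may therefore apply Lemma \ref{lem.Shift} to $(u_k-u)\alpha+1/m_k$, which is not an integer, to obtain
\[\|t_k-u\alpha\|\gg\frac{1}{nm^2}.\]
Since $m\to\infty$, the left hand side exceeds $t_K$ when $n$ is large. Thus $(n,K)$ is separated. From \eqref{eqn.Form} and \eqref{eqn.K} we have
\[\#\sing(n,K)\ll nm^4\quad\text{and}\quad2^{Kd'}\ll n^{d'}m^{-5},\]
and \eqref{eqn.Count2} gives $b(n)\le3n^d+O(n^d/m)$, as required.

Next we deal with repetitivity. Let $L$ be the least integer with $2^L\ge2n$. For large $n$, \eqref{eqn.K} gives $2^K\le n$, and hence $K<L$. We claim that every $n$-block of $Y$ can be written as $\B_n(\theta',z')$, with $\theta'$ regular and with all slices of level at most $L$.

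Suppose that the $i$th slice of $\B_n(\theta,z)$ has level greater than $L$. Choose a regular $\theta'$ with $\theta'+i\alpha\in I_L$. Both $\theta+i\alpha$ and $\theta'+i\alpha$ lie in $(0,t_K)$. By Lemma \ref{lem.Tip}, the other slices of the block have level at most $K$, and they are unchanged when $(\theta,z)$ is replaced by $(\theta',z')$, for any $z'\in z+2^KZ$. The $i$th slice of $\B_n(\theta,z)$ contains at most one point, so there are two cases.
\begin{itemize}
\item If it contains a point $j$, take $z'=z$. Then $j+z'\in2^LZ$, and since $2^L\ge n$ the $i$th slice of $\B_n(\theta',z')$ is again $\{j\}$.
\item If it is empty, choose $z'\in z+2^KZ$ so that the first coordinate of $-z'$ is congruent modulo $2^L$ to an integer in $[n,n+2^K)$. Since $n+2^K\le2^L$, the $i$th slice of $\B_n(\theta',z')$ is again empty.
\end{itemize}
This proves the claim.

By Lemma \ref{lem.Components}, the block now occurs in $Y=Y_s$ at every $x\in\Z^d$ for which
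\[s+x^*\in J\times(z'+2^LZ),\]
where $J$ is a certain component of $\T\setminus\sing(n,L)$. We have $2^L<4n$, so $1/\varepsilon_L<4nm_L^8$. Applying Lemma \ref{lem.Shift} to differences of points of the form \eqref{eqn.Form}, we see that $J$ has length $\gg n^{-1}m_L^{-10}$. By Lemma \ref{lem.Transfer}, the values of $x_1$ which satisfy the condition on the first factor occur with gaps $\ll nm_L^{10}$. The condition on the second factor says that $(x_2,\ldots,x_d)$ lies in a coset of $2^L\Z^{d'}$. Hence there is an occurrence of the block within distance $\ll nm_L^{10}$ of every point of $\R^d$.

Finally, for large $r$ take $n=2\lfloor r\rfloor+1$. Each $r$-patch is determined by an $n$-block, and $2^{L-4}<n/4<r$. From \eqref{eqn.m} we conclude that
\[R(r)\ll rm_L^{10}\ll rf(r).\]

\section{Proofs of Theorem \ref{thm.Repulsive} and Corollary \ref{cor.Threshold}}\label{sec.Repulsive}

We begin with the theorem. The plan is to cover $\R^d$ by large cubes, in a locally determined way and with a bounded number of local configurations, and then to follow Weil's proof of de Rham's theorem.

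We may assume that the repulsion constant satisfies $\rho\le1$. Put $\Lambda=4d+5$. By hypothesis, there are arbitrarily large $r$ for which
\begin{equation}\label{eqn.GoodScale}
p((\Lambda+1)r)\ll r^d.
\end{equation}
Fix such an $r$, large enough that every ball of radius $\rho r/4$ contains $\gg r^d$ points of $Y$, and at least one. In what follows, `bounded' means bounded independently of $r$.

\begin{lemma}\label{lem.Markers}
There is a set $M\subseteq Y$ with the following properties.
\begin{itemize}
\item[(i)] Whether or not $y\in Y$ belongs to $M$ depends only on $P(y,r)$.
\item[(ii)] Every ball of radius $r$ meets $M$, and the number of points of $M$ in a ball of radius $4r$ is bounded.
\item[(iii)] The number of distinct patches $P(y,\Lambda r)$ with $y\in M$ is bounded.
\end{itemize}
\end{lemma}
\begin{proof}
For $y\in Y$ let
\[\mathcal N(y)=\{P(y',2r):y'\in Y\cap B(y,\rho r/4)\}.\]
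By repulsion, different points $y'$ give different patches, so $\#\mathcal N(y)\gg r^d$. Choose a maximal collection $y_1,\ldots,y_A$ for which the sets $\mathcal N(y_a)$ are pairwise disjoint. By \eqref{eqn.GoodScale}, $A$ is bounded. Let $M$ be the set of points of $Y$ which have the same $r$-patch as one of the points $y_a$. Then (i) holds.

Given $y\in Y$, maximality provides an index $a$ and points $y'\in B(y,\rho r/4)$ and $y_a'\in B(y_a,\rho r/4)$ with the same $2r$-patch. The point $y'+y_a-y_a'$ then belongs to $Y$ and has the same $r$-patch as $y_a$. It lies within $r/2$ of $y$, which proves the first part of (ii). The second part holds because $M$ is a union of $A$ sets, each of which is $\rho r$-separated.

For (iii), fix $a$, and suppose that $w_1,\ldots,w_E\in Y$ have the same $r$-patch as $y_a$ and have distinct $\Lambda r$-patches. We claim that the patches
\[P(w_e+x,(\Lambda+1)r),\qquad1\le e\le E,\quad x\in P(y_a,\rho r/4),\]
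are all distinct. If those given by $(e,x)$ and $(e',x')$ are equal, then $w_e+x-x'$ is a point of $Y$ with the same $\Lambda r$-patch as $w_{e'}$. In particular it has the same $r$-patch as $w_e$. Since $|x-x'|<\rho r$, repulsion forces $x=x'$, and then $e=e'$. This proves the claim. It follows that $Er^d\ll p((\Lambda+1)r)$, so $E$ is bounded.
\end{proof}

For $y\in M$ let $U_y$ be the open ball of radius $2r$ centred at $y$. These balls cover $\R^d$, and their non-empty intersections are open boxes. An {\bf $l$-cochain} $\zeta$ assigns a smooth form $\zeta_{y_0\ldots y_l}$ on $U_{y_0}\cap\cdots\cap U_{y_l}$ to each tuple of points of $M$ for which this intersection is non-empty. For $\sigma\ge5r$, say that $\zeta$ is {\bf $\sigma$-local} if, whenever $y_0$ and $y_0+x$ are points of $M$ with the same $\sigma$-patch, translation by $x$ carries each form $\zeta_{y_0\ldots y_l}$ to the form assigned to the translated tuple. That tuple lies in $M$ by (i), since $|y_i-y_0|<4r$. A cochain is {\bf local} if it is $\sigma$-local for some $\sigma$.

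We use four standard operators on cochains (see \cite[Sections 4 and 8]{BottTu}).
\begin{itemize}
\item The exterior derivative $\dd$, which preserves $\sigma$-locality.
\item The homotopy operator $\Pi$ of the Poincar\'e lemma, taken on each box with respect to its centre. It preserves $\sigma$-locality, and $\dd\Pi\zeta=\zeta$ when the forms in $\zeta$ are closed and of positive degree.
\item The \v{C}ech differential $\delta$. It commutes with $\dd$, and takes $\sigma$-local cochains to $(\sigma+4r)$-local ones.
\item The operator given, on $l$-cochains with $l\ge1$, by
\[(\Gamma\zeta)_{y_0\ldots y_{l-1}}=\sum_{y\in M}\phi_y\,\zeta_{yy_0\ldots y_{l-1}}.\]
Here $\phi_y(x)=\phi(x-y)/\sum_{y'\in M}\phi(x-y')$, for a fixed smooth $\phi\ge0$ which is positive on $B(0,r)$ and compactly supported in the interior of $B(0,2r)$. This operator takes local cochains to local ones, and $\delta\Gamma\zeta=\zeta$ when $\delta\zeta=0$.
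\end{itemize}

Let $1\le q\le d$, and let $\eta$ be a closed PE $q$-form with radius $r$. Its restrictions to the sets $U_y$ make up a $5r$-local $0$-cochain, which we also denote by $\eta$. Define
\[\zeta^0=\Pi\eta,\qquad\zeta^l=\Pi\delta\zeta^{l-1}\quad(1\le l\le q-1),\qquad\gamma(\eta)=\delta\zeta^{q-1}.\]
By induction, the forms in $\delta\zeta^{l-1}$ are closed and of degree $q-l$, and
\[\dd\zeta^0=\eta,\qquad\dd\zeta^l=\delta\zeta^{l-1}.\]
It follows that $\gamma(\eta)$ is a $\Lambda r$-local $q$-cochain of constant functions, which depends linearly on $\eta$. By (ii) and (iii), the space of all such cochains has bounded dimension.

We claim that if $\gamma(\eta)=0$ then $\eta$ has a PE primitive. In this case we construct, for $l=q-1,\ldots,0$, local $l$-cochains $\xi^l$ satisfying
\[\delta\xi^l=0\quad\text{and}\quad\dd\xi^l=\dd\zeta^l.\]
Start with $\xi^{q-1}=\zeta^{q-1}$. Given $\xi^l$ with $l\ge1$, put $\xi^{l-1}=\zeta^{l-1}-\dd\Gamma\xi^l$. This is local, its exterior derivative is $\dd\zeta^{l-1}$, and
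\[\delta\xi^{l-1}=\delta\zeta^{l-1}-\dd\xi^l=0.\]
At the last step, the equation $\delta\xi^0=0$ says that the forms in $\xi^0$ are the restrictions of a single form on $\R^d$. This form is PE because $\xi^0$ is local, and its exterior derivative is $\eta$. The claim is proved.

Therefore the classes represented by closed PE $q$-forms with radius $r$ span a space of bounded dimension. These spaces increase with $r$, they exhaust the $q$th cohomology group, and \eqref{eqn.GoodScale} holds for arbitrarily large $r$. Hence the $q$th cohomology group is finite dimensional. In degree $0$ the closed forms are the constants. By Theorem \ref{thm.PE}, this completes the proof of Theorem \ref{thm.Repulsive}.

We turn to Corollary \ref{cor.Threshold}. If $f$ is unbounded then (C1) fails, by Theorem \ref{thm.NearLR}. If $f$ is bounded then the sets in (C1) are aperiodic and LR, and it is enough to know that such sets are repulsive. This is due to Solomyak \cite{Solo} and Lenz \cite{Lenz}, and we recall their short argument.

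Choose $C_0$ so that, for all $r\ge1$, every ball of radius $C_0r$ contains an occurrence of every $r$-patch. Suppose that $y\ne y'$ have the same $r$-patch, and put $w=y'-y$ and $\sigma=\max\{1,|w|\}$. Assume that $(C_0+1)\sigma\le r$. The $\sigma$-patch at any $x\in Y$ also occurs at some $x'\in B(y,C_0\sigma)$. Since $x'$ is within distance $r$ of both $y$ and $y'$, we have $x'\pm w\in Y$, and therefore $x\pm w\in Y$. This makes $w$ a period, which is a contradiction. Hence $r<(C_0+1)\sigma$, and $\sigma\ll|w|$ because $Y$ is uniformly discrete.

\section{Proof of Theorem \ref{thm.Quadratic}}\label{sec.Quadratic}

For this proof we let each step of the cusp restrict only one coordinate. Put
\[G_k=\{z\in Z:z_l\in2^k\Z_2\},\]
where $l\in\{1,\ldots,d'\}$ is congruent to $k$ modulo $d'$. Then (W2) holds. Next choose integers $2=a_0<a_1<\cdots$, growing so quickly that the numbers
\[\beta_k=\frac{ca_k}{2a_{k-1}^2}\qquad(k\ge1)\]
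increase to infinity and satisfy $f(\beta_k/3)\ge2^{(k+1)d}$. The numbers $t_k=1/a_k$ satisfy (W1). Let $Y$ be a cusp set with this window. As before, only the complexity remains to be estimated.

For large $n$ let $K\ge2$ be the least integer with $\beta_K\ge n$. Then
\[t_K\le\frac{c}{2a_{K-1}^2n}\le\frac{c}{2n}.\]
If $t_k>c/(2n)$ then $k<K$, and Lemma \ref{lem.Shift} shows that $\|t_k-u\alpha\|\ge c/(a_k^2n)\ge t_K$ for $0<|u|<n$. Thus $(n,K)$ is separated.

The first entry of each pair in Lemma \ref{lem.Count} is determined by a choice of coordinate, together with the trace in $\{0,\ldots,n-1\}$ of a coset of some $2^k\Z$. By the one dimensional case of \eqref{eqn.Traces}, it follows that $D\le(3d'n+1)2^{Kd'}$. Now \eqref{eqn.Count1} gives
\[b(n)\le n(K+2)2^{Kd'}+n(3d'n+1)2^{Kd'}\ll n^22^{Kd}.\]
Since $n>\beta_{K-1}$, we have $2^{Kd}\le f(n/3)$. Taking $n=2\lfloor r\rfloor+1\le3r$, we conclude that $p(r)\ll r^2f(r)$.

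\section{Other shapes and two open problems}\label{sec.Open}

One of the themes of \cite{HKW} is that a property which holds for cubical patches may fail for long thin ones. The sets in Theorems \ref{thm.Explicit} and \ref{thm.NearLR} give a further instance of this. If $j+z\in2^kZ\setminus2^{k+1}Z$, then the row $\Z\times\{j\}$ of $Y(\theta,z)$ records the visits of $\theta+i\alpha$ to the interval $(t_k,1)$. This row is not eventually periodic, so by the Morse--Hedlund theorem it contains more than $n$ different words of length $n$. The density of points in these words tends uniformly to $1-t_k$. Therefore, for any finite set of values of $k$, the corresponding rows have no words in common once $n$ is large. It follows that the number of blocks of shape $n\times1\times\cdots\times1$ grows faster than any multiple of $n$. This suggests a variant of Julien's question, which our methods do not decide.

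\begin{problem}
Suppose that $Y\subseteq\Z^d$ is aperiodic and repetitive, and that the number of its blocks of shape $n_1\times\cdots\times n_d$ is $\ll n_1\cdots n_d$, for all $n_1,\ldots,n_d\ge1$. Must $\check H^*(\Omega_Y;\Q)$ be finite dimensional?
\end{problem}

Our construction also relies on the internal space being disconnected, since this is what allows every slice to be periodic. Julien's theorem rules out counterexamples with a Euclidean internal space and a canonical window, but we do not know what happens for general windows.

\begin{problem}
Is there an aperiodic regular cut and project set, with Euclidean internal space, which has $p(r)\ll r^d$ and infinite dimensional rational cohomology?
\end{problem}

\end{document}
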